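\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\G}{\Gamma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sA}{{\sf A}}
\newcommand{\sB}{{\sf B}}
\newcommand{\sC}{{\sf C}}
\newcommand{\one}{{\bf 1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\begin{document}

\title{Light tails and $1$-homogeneous distance-regular graphs
of large diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
We prove two classification theorems for a distance-regular graph $\G$ with
diameter $d\ge 8$ and $a_1>0$.
(i) If $\G$ has a light tail, then $\G$ is the Johnson graph $J(2d,d)$, a
halved cube, or a Hermitian dual polar graph. This proves a conjecture of
Juri\v{s}i\'c, Terwilliger and \v{Z}itnik for $d\ge 8$.
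(ii) If $\G$ is $1$-homogeneous, then $\G$ is a regular near $2d$-gon,
$J(2d,d)$, a halved cube, a folded Johnson graph, or a folded halved cube.
In particular, the only tight distance-regular graphs with diameter $d\ge 8$
are $J(2d,d)$ and the halved $2d$-cube.
\end{abstract}

\section{Introduction}

This paper concerns two classification problems for distance-regular graphs
that contain triangles. A few notions are needed to state them; the details
are in Section 2. Let $\G$ denote a distance-regular graph with diameter
$d\ge 3$, and let $E$ denote a nontrivial minimal idempotent of $\G$ with
cosine sequence $\{u_i\}_{i=0}^d$. In the terminology of Lang \cite{lang}, $E$
is a {\it tail} if the entry-wise square $E\circ E$ involves at most one
minimal idempotent besides $E_0$ and $E$. It is {\it three-term recurrent}
(TTR) if $u_{i-1}-\beta u_i+u_{i+1}$ is constant on $1\le i\le d-1$ for some
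scalar $\beta$. Juri\v{s}i\'c, Terwilliger and \v{Z}itnik \cite{JTZ} showed
that, up to a nondegeneracy condition, the $Q$-polynomial property splits
into these two parts.

The first problem is about a special kind of tail. We call $E$ a
{\it light tail} if $E\circ E$ is a linear combination, with nonzero
coefficients, of $E_0$ and one nontrivial minimal idempotent. Light tails are
the case of equality in a lower bound on eigenvalue multiplicities
\cite{light}. It was conjectured in \cite{light}, see also \cite{DKT,KQ}, that
a graph with a light tail has $a_1=0$, or is antipodal with $d=3$, or is
tight, or is the halved $(2d+1)$-cube, or is a Hermitian dual polar graph
${}^2A_{2d-1}(s)$.

The second problem is to classify the graphs with $a_1>0$ that are
{\it $1$-homogeneous} in the sense of Nomura \cite{nomura}. This means that
for adjacent vertices $x,y$ the partition of the vertex set by the distances
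to $x$ and $y$ is equitable, with parameters independent of $x,y$. The class
contains the {\it tight} graphs of Juri\v{s}i\'c, Koolen and Terwilliger.
Indeed, $\G$ is tight if and only if it is $1$-homogeneous with $a_1>0$ and
$a_d=0$ \cite[Theorem 11.7]{JKT}.

Our results are as follows.

\begin{theorem} \label{main1}
Let $\G$ denote a distance-regular graph with diameter $d\ge 8$ and $a_1>0$.
Suppose that $\G$ has a light tail $E$. Then $E$ is $Q$-polynomial, and $\G$
is one of the following:
\begin{description}
\item[{\rm (i)}] the Johnson graph $J(2d,d)$,
\item[{\rm (ii)}] the halved $2d$-cube or the halved $(2d+1)$-cube,
\item[{\rm (iii)}] the dual polar graph ${}^2A_{2d-1}(s)$, where $s=a_1+1$.
\end{description}
\end{theorem}

\begin{theorem} \label{main2}
Let $\G$ denote a $1$-homogeneous distance-regular graph with diameter
$d\ge 8$ and $a_1>0$. Then $\G$ is one of the following:
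\begin{description}
\item[{\rm (i)}] a regular near $2d$-gon,
\item[{\rm (ii)}] the Johnson graph $J(2d,d)$,
\item[{\rm (iii)}] the halved $2d$-cube or the halved $(2d+1)$-cube,
\item[{\rm (iv)}] the folded Johnson graph $\bar J(4d,2d)$,
\item[{\rm (v)}] the folded halved $4d$-cube.
\end{description}
\end{theorem}

\begin{corollary} \label{tight}
A distance-regular graph with diameter $d\ge 8$ is tight if and only if it is
$J(2d,d)$ or the halved $2d$-cube.
\end{corollary}

The $Q$-polynomial assertion in Theorem \ref{main1} uses the splitting in
\cite{JTZ}: for a tail, what
remains to be controlled is the recurrence. In both proofs we measure how far a
three-term recurrence fails. For a light tail the error is a multiple of a
squared length, so its sign is known, and if it vanishes at the first step
then $E$ is TTR. For a $1$-homogeneous graph there is a similar error, which
is governed by an integer. In both cases the resulting inequalities force a
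connected local graph beyond Neumaier's claw bound.

The closest earlier results are these. Koolen and Qiao \cite{KQ} proved the
light tail conjecture when the eigenvalue is $-k/(a_1+1)$ and $\G$ is assumed
to be $2$-bounded. Koolen, Abdullah, Gebremichel and Lee \cite{KAGL}, see
also \cite{KL}, proved that a $1$-homogeneous graph with $d\ge5$, $a_1>0$ and
$c_2\ge 2$ either appears in the list of Theorem \ref{main2} or has valency
bounded by a polynomial in $b=b_1/(\theta_1+1)$, where $\theta_1$ is the
second largest eigenvalue. Since $b$ is not bounded, this allows exceptions
of every diameter. Theorem \ref{main2} shows that there are none with
$d\ge8$. We do not settle either problem for $d\le 7$; see Section
\ref{remarks}.

\section{Preliminaries}

Here we fix notation and state the results that we quote. General references
are \cite{BCN,DKT}.

Throughout, $\G$ is a distance-regular graph with vertex set $X$, distance
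function $\partial$, diameter $d\ge 3$ and valency $k$. We write $\G_i(x)$ for
the set of vertices at distance $i$ from $x$, and $\G(x)=\G_1(x)$. For
$\partial(x,z)=i\ge1$ the set $\G(x)$ is partitioned into
$$
\sC(x,z)=\G(x)\cap\G_{i-1}(z),\quad
\sA(x,z)=\G(x)\cap\G_{i}(z),\quad
\sB(x,z)=\G(x)\cap\G_{i+1}(z),
$$
of sizes $c_i,a_i,b_i$. When $x,z$ are understood we write $\sC,\sA,\sB$. No
edge joins $\sC$ to $\sB$. We abbreviate $a=a_1$, and {\it we always assume
$a>0$}. The {\it local graph} $\Delta(x)$ is the subgraph induced on $\G(x)$.
It has valency $a$ and is neither complete nor edgeless. We write $N$ for its
adjacency matrix, $\one$ for the all 1's vector, $J$ for the all 1's matrix,
and $\chi_S$ for the characteristic vector of a set $S$. The graph $\G$ is a
{\it regular near $2d$-gon} if every local graph is a disjoint union of
cliques and $a_i=ac_i$ for $1\le i\le d$.

Consider a strongly regular graph with parameters $(k,a,\lambda,\mu)$ that is
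neither complete nor edgeless; we allow $\mu=0$. Its adjacency matrix $N$ has
two eigenvalues $r\ge0$ and $-m\le-1$ on $\one^\perp$, and
\begin{equation} \label{srg}
a=\mu+rm,\qquad \lambda=\mu+r-m,\qquad (N-rI)(N+mI)=\mu J .
\end{equation}
We have $\mu=0$ if and only if $m=1$, and then the graph is a disjoint union
of cliques of size $a+1$. If $a\ne2\mu$ then $r,m$ are integers, so that
$(\lambda-\mu)^2+4(a-\mu)=(r+m)^2$ is a perfect square. If a clique has size
$1+a/m$, then each vertex outside it has exactly $\mu/m$ neighbours in it.
For these facts see \cite[Section 1.3]{BCN}.

\begin{theorem}[Neumaier \cite{neumaier}, {\cite[Theorem 8.6.3]{BvM}}]
\label{claw}
Suppose that a strongly regular graph has $\mu>0$, integral $m\ge2$, and
\begin{equation} \label{large}
r\ge \tfrac12\, m(m-1)(\mu+1).
\end{equation}
Then it is a Latin square graph with $\mu=m(m-1)$ or a Steiner graph with
$\mu=m^2$. In particular it has a family of cliques of size $1+a/m$, called
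lines, such that each edge lies in exactly one line.
\end{theorem}

Let $E$ denote a nontrivial minimal idempotent of $\G$, with rank $n$ and
eigenvalue $\theta$. Its {\it cosines} are defined by
$E=n|X|^{-1}\sum_i u_iA_i$, where the $A_i$ are the distance matrices. Thus
they are the dual eigenvalues, scaled so that $u_0=1$. There are unit vectors
$\bar x\in\R^n$ $(x\in X)$ with
\begin{equation} \label{rep}
\langle\bar x,\bar y\rangle=u_{\partial(x,y)},\qquad
\sum_{y\in\G(x)}\bar y=\theta\,\bar x .
\end{equation}
Hence $\theta=ku_1$ and $c_iu_{i-1}+a_iu_i+b_iu_{i+1}=\theta u_i$. In
particular two consecutive cosines are never both zero. As $\G$ is not
bipartite, we have $|u_1|<1$, and $u_i\ne1$ for $1\le i\le d-1$
\cite[Note 4.1]{JTZ}. We put
$$
g_i=u_{i-1}-u_i\qquad(1\le i\le d).
$$

\begin{theorem}[{\cite[Theorem 1.1]{JTZ}}] \label{crit}
The idempotent $E$ is $Q$-polynomial exactly when it is a tail, it is TTR,
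and $u_i\ne1$ for $1\le i\le d$.
\end{theorem}

To recognize the graphs we use the following known results.

\begin{theorem} \label{known}
Let $\G$ denote a distance-regular graph with diameter $d\ge5$.
\begin{description}
\item[{\rm (i)}] {\rm\cite[Theorem 4.4.11]{BCN}} If $c_2\ge3$ and the second
largest eigenvalue is $b_1-1$, then $\G$ is a Johnson graph or a halved cube.
\item[{\rm (ii)}] {\rm\cite[Theorem 9.4.7]{BCN}} If $s\ge2$ is an integer, and
$c_i=(s^{2i}-1)/(s^2-1)$ and $a_i=(s-1)c_i$ for $1\le i\le d$, then $\G$ is
${}^2A_{2d-1}(s)$.
\end{description}
Suppose moreover that $\G$ is $1$-homogeneous, with local parameters
$(k,a,\lambda,\mu)$ and $\mu>0$.
\begin{description}
\item[{\rm (iii)}] {\rm\cite{JK1}} We have $c_2\ne\mu+1$.
\item[{\rm (iv)}] {\rm\cite{JK2}} If $c_2=\mu+2$ and $\lambda>0$, then $\G$ is
$J(2d,d)$, $\bar J(4d,2d)$, a halved cube, or a folded halved cube.
\end{description}
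\end{theorem}

\section{The main results}

We begin with two lemmas that serve both theorems. Call $\G$
{\it admissible} if its local graphs are strongly regular with common
parameters $(k,a,\lambda,\mu)$, and there are integers
$\kappa_1,\dots,\kappa_d$ such that $\sC(x,z)$ induces a regular graph of
valency $\kappa_i$ whenever $\partial(x,z)=i$. For an admissible graph, $r$
and $-m$ denote the local eigenvalues as in (\ref{srg}).

\begin{lemma} \label{kappa}
Let $\G$ denote an admissible graph. Then the following hold.
\begin{description}
\item[{\rm (i)}] If $\partial(x,z)=i<d$, then each vertex of $\sB$ has
$\kappa_{i+1}$ neighbours in $\sA$.
\item[{\rm (ii)}] $0=\kappa_1\le\kappa_2\le\dots\le\kappa_d$, and
$\kappa_2=\mu$.
\item[{\rm (iii)}] If $d\ge8$, then $\kappa_4+\kappa_5\le a$ and
$\kappa_4\le r$.
\item[{\rm (iv)}] If $d\ge 8$ and $\mu>0$, then $r,m$ are integers, $m\ge2$,
and $a>2r>0$.
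\end{description}
\end{lemma}

\begin{proof}
(i) For $y\in\sB$, the neighbours of $y$ in $\sA$ are the neighbours of $x$ in
$\sC(y,z)$.

(ii) If $z\in\G_i(x)$ and $z'\in\G_{i+1}(x)$ are adjacent, then
$\sC(x,z)\subseteq\sC(x,z')$. Part (i) with $i=1$ gives $\kappa_2=\mu$.

(iii) Let $x$ be the midpoint of a geodesic of length $8$ with ends $z,z'$,
and put $\sC'=\sC(x,z')$. Then $\sC'\subseteq\sB$. A vertex of $\sC'$ has
$\kappa_4$ neighbours in $\sC'$ and $\kappa_5$ in $\sA$, so
$\kappa_4+\kappa_5\le a$. The vector $\chi_\sC-\chi_{\sC'}$ lies in
$\one^\perp$ and has Rayleigh quotient $\kappa_4$ for $N$, so $\kappa_4\le r$.

(iv) We have $m>1$, and $r\ge\mu$ by (ii), (iii). So $a=\mu+rm>2\mu$, and
$r,m$ are integers. The rest follows.
\end{proof}

The claw bound was applied to local graphs in \cite{KAGL,KL}. In the next
proof the count of $\ell\cap\sC$ is taken from \cite{KL}, where the case
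$c_2=\mu+m$, $m\ge3$ is also excluded under an additional regularity
assumption.

\begin{lemma} \label{geom}
Let $\G$ denote an admissible graph with $d\ge8$ and $\mu>0$ that satisfies
(\ref{large}). Suppose that whenever $\partial(x,z)=2$ there is a real
$\rho\ge1$ such that $(N-rI)(\rho\chi_\sC+\chi_\sA)$ is a multiple of $\one$.
Then $m=2$ and $c_2=\mu+2$.
\end{lemma}

\begin{proof}
Fix $x$, and a system of lines in $\Delta(x)$ as in Theorem \ref{claw}. Put
$t=\mu/m\in\{m-1,m\}$. Let $z\in\G_2(x)$ and $\psi=\rho\chi_\sC+\chi_\sA$.
Evaluating at a vertex of $\sB$ we get $N\psi=r\psi+\kappa_3\one$. Therefore a
vertex of $\sA$ has at most $r+\kappa_3\le2r$ neighbours in $\sA\cup\sC$. A
line that meets $\sC$ is contained in $\sA\cup\sC$, and two lines through a
vertex contain $2a/m=2(r+t)$ of its neighbours. Consequently
\begin{equation} \label{closed}
\text{a vertex on two lines that meet $\sC$ belongs to $\sC$.}
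\end{equation}

Let $\ell$ be a line through some $w\in\sC$. The set
$(\ell\cup\{x\})\setminus\{w\}$ is a clique of size $1+a/m$ in $\Delta(w)$
that does not contain $z$. So $z$ has $t$ neighbours in it, and
$|\ell\cap\sC|=t+1$. Each vertex of $\sC\setminus\ell$ has $t$ neighbours on
$\ell$, and these lie in $\sC$ by (\ref{closed}). Each vertex of
$\ell\cap\sC$ has $\mu-t$ neighbours in $\sC\setminus\ell$. Thus
$(c_2-t-1)t=(t+1)(\mu-t)$, that is,
$$
c_2=m(t+1)=\mu+m .
$$

By (\ref{closed}), the $\mu$ common neighbours in $\Delta(x)$ of two
nonadjacent vertices of $\sC$ lie in $\sC$. As $\sC$ has valency $\mu$, it is
complete multipartite, with $t+1$ parts of size $m$. Each part meets $\ell$
once.

Suppose $m\ge3$, so that $t\ge2$. Choose distinct $w,w'\in\ell\cap\sC$. In a
part containing neither of them choose distinct $v,v'\notin\ell$. Let $z'$ be
any common neighbour of $w,w'$ in $\G_2(x)$. The lines $vw$ and $vw'$ are
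distinct and meet $\sC(x,z')$, so $v\in\sC(x,z')$ by (\ref{closed}) applied to
$z'$. Likewise $v'\in\sC(x,z')$. Now $w,w'$ have $a-\lambda-1=(r+1)(m-1)$
common neighbours in $\G_2(x)$, while $v,v'$ have only $c_2-\mu-1=m-1$. Since
$r>0$ this is a contradiction.
\end{proof}

We turn to light tails. Let $E$ denote a light tail, let $F$ denote the
nontrivial minimal idempotent in $E\circ E$, and let $\theta'$ denote the
eigenvalue of $F$. Put $\omega_i=u_i^2-1/n$. Since ${\rm tr}\,E^2=n$, the
entries of the matrix $(\omega_{\partial(x,y)})$ sum to zero, so this matrix
is a multiple of $F$. Hence
\begin{equation} \label{omega}
c_i\omega_{i-1}+(a_i-\theta')\omega_i+b_i\omega_{i+1}=0
\qquad(1\le i\le d-1).
\end{equation}
The same matrix is the Gram matrix of the matrices $\bar x\bar x^{T}-I/n$ for
the trace inner product. Therefore, for $x\in X$,
\begin{equation} \label{frame0}
\sum_{y\in\G(x)}\bar y\bar y^{T}=\theta'\,\bar x\bar x^{T}+pI,
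\qquad p=(k-\theta')/n>0 .
\end{equation}
Evaluating both quadratic forms at $\bar x$ gives $\theta'=ku_1^2-p$. For
$y\in\G(x)$ put $\tilde y=\bar y-u_1\bar x$. By (\ref{rep}) and
(\ref{frame0}),
\begin{equation} \label{frame}
\sum_{y\in\G(x)}\tilde y=0,\qquad
\sum_{y\in\G(x)}\tilde y\tilde y^{T}=p\,(I-\bar x\bar x^{T}).
\end{equation}
For $z\in\G_i(x)$ define a vector $\phi_z$ on $\G(x)$ by
$\phi_z(y)=\langle\tilde y,\bar z\rangle=u_{\partial(y,z)}-u_1u_i$.

It is known that the local graphs are strongly regular in this situation
\cite{light}. We give a proof that also yields the formulas we need.

\begin{lemma} \label{lightadm}
Assume that $d\ge4$ and that $E$ is a light tail. Then $g_i\ne0$ for
$1\le i\le d$, and $\G$ is admissible with $\{r,-m\}=\{\eta,\eta'\}$, where
$$
\eta'=-(1-u_2)/g_2,\qquad \eta=\eta'+p/g_2 .
$$
Moreover $N\phi_z=\eta\phi_z$ for all $z$, and
\begin{equation} \label{ratio}
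(a-\eta-\kappa_i)\,u_i=(\eta-\kappa_i)\,u_{i-1}\qquad(1\le i\le d).
\end{equation}
\end{lemma}

\begin{proof}
The Gram matrix of the vectors $\tilde y$ is
$G=(1-u_2)I+g_2N+(u_2-u_1^2)J$. By (\ref{frame}) we have $G\one=0$ and
$G^2=pG$, and also $\phi_z\in\one^\perp$ and $G\phi_z=p\phi_z$.

Suppose $g_2=0$. Then $G\one=0$ gives $u_1=-1/k$, and $G^2=pG$ gives
$p=1+1/k$. So $\theta'=-1=\theta$ and $F=E$. Now $\omega_i=\omega_0u_i$, so
every cosine is $1$ or $-1/n$. Since $d\ge 4$ we get $u_1=u_2=u_3=-1/n$, and
the cosine recurrence at $i=2$ gives $\theta=k$, a contradiction.

Thus $g_2\ne0$. The eigenvalues of $G$ are among $0,p$, so those of $N$ on
$\one^\perp$ are among $\eta',\eta$. Hence $\Delta(x)$ is strongly regular
with these eigenvalues, and $N\phi_z=\eta\phi_z$.

Let $\partial(x,z)=i$, and let $y\in\sC$ have $\kappa$ neighbours in $\sC$.
At $y$ the equation $N\phi_z=\eta\phi_z$ reads
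$$
\kappa u_{i-1}+(a-\kappa)u_i=\eta u_{i-1}+(a-\eta)u_1u_i .
$$
For $i=1$ we have $\kappa=0$, and we obtain $(a-\eta)u_1=\eta$. So in general
$\kappa g_i=\eta u_{i-1}-(a-\eta)u_i$. If $g_i=0$, then $u_i\ne0$, so
$a=2\eta$ and $u_1=1$, which is false. Therefore $\kappa$ depends only on $i$,
and (\ref{ratio}) holds.
\end{proof}

The next lemma determines the sign of the error in the three-term recurrence.

\begin{lemma} \label{defect}
Assume that $d\ge4$ and that $E$ is a light tail. For $2\le i\le d-1$ with
$u_i^2<1$ define
$$
\delta_i=\frac{(u_{i-1}-u_1u_i)(u_1u_i-u_{i+1})}{1-u_i^2}-(u_1^2-u_2).
$$
Then $g_ig_{i+1}\delta_i\ge0$. Suppose that $u_1\ne0$ and $u_2^2<1$, and put
$\beta=(1+u_2)/u_1$. Then $u_1-\beta u_2+u_3=-\beta\delta_2$. If
$\delta_2=0$, then $u_{j-1}-\beta u_j+u_{j+1}=0$ for $1\le j\le d-1$.
\end{lemma}

\begin{proof}
Let $\partial(x,z)=i$, and let $\pi$ denote the orthogonal projection onto
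$\{\bar x,\bar z\}^\perp$. Let $S_\sC,S_\sA,S_\sB$ denote the sums of
$\pi\bar y$ over $\sC,\sA,\sB$. By (\ref{rep}), and by (\ref{frame0}) applied
to $\bar z$,
$$
S_\sC+S_\sA+S_\sB=0,\qquad u_{i-1}S_\sC+u_iS_\sA+u_{i+1}S_\sB=0 .
$$
So $g_iS_\sC=g_{i+1}S_\sB$. For $y\in\sC$ and $y'\in\sB$ we have
$\partial(y,y')=2$, and hence
$$
\langle\pi\bar y,\pi\bar y'\rangle
=\langle\tilde y,\tilde y'\rangle-\frac{\phi_z(y)\phi_z(y')}{1-u_i^2}
=\delta_i .
$$
It follows that $g_i\|S_\sC\|^2=g_{i+1}c_ib_i\delta_i$, which proves the
inequality. The formula for $u_1-\beta u_2+u_3$ is a direct calculation.

Suppose $\delta_2=0$ and $\partial(x,z)=2$. Then $S_\sC=0$, so
$\sum_{y\in\sC}\bar y$ lies in the span of $\bar x,\bar z$. Its inner product
with each of $\bar x,\bar z$ is $c_2u_1$, and therefore
$$
\beta\sum_{y\in\sC}\bar y=c_2(\bar x+\bar z).
$$
We pair this dependency with a third vertex, as is usual for balanced sets
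\cite{Ter}. Choose $w,x,z$ with $\partial(w,x)=j-1$, $\partial(w,z)=j+1$ and
$\partial(x,z)=2$. Then $\sC\subseteq\G_j(w)$, and the inner product with
$\bar w$ gives $\beta u_j=u_{j-1}+u_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{lightadm} the graph is admissible and $g_2\ne0$.

\medskip\noindent
{\it Case $g_2>0$.} Here $\eta=r$ and $m=-\eta'=1+g_1/g_2>1$, so $\mu>0$. By
Lemma \ref{kappa} we have $\kappa_4\le r<a-r$. So (\ref{ratio}) gives
$u_1=r/(a-r)$ and
$$
u_i=\frac{r-\kappa_i}{a-r-\kappa_i}\,u_{i-1},\qquad
0\le\frac{r-\kappa_i}{a-r-\kappa_i}\le u_1\qquad(1\le i\le4).
$$
As $u_3,u_4$ are not both zero, we get $0<u_i\le u_1^i$ for $i\le3$, and
$0\le u_4\le u_1u_3$. In particular $g_3,g_4>0$ and $r>\mu$.

We verify (\ref{large}). For $m=2$ it says $r>\mu$, so assume $m\ge3$. By
Lemma \ref{defect} we have $\delta_3\ge0$. Since
$0<u_2-u_1u_3\le u_2(1-u_3^2)$, this gives
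$$
u_1^2-u_2\le u_1u_2u_3\le u_1^6 .
$$
By (\ref{ratio}) with $i=2$,
$$
\frac{\mu(1-u_1)}{m-1}=\mu g_2=(a-r)(u_1^2-u_2)\le(a-r)u_1^6=ru_1^5 .
$$
Also $u_1^{-1}=(a-r)/r>m-1$. Hence
$$
r\ge\frac{\mu\,(u_1^{-1}-1)\,u_1^{-4}}{m-1}\ge\mu(m-2)(m-1)^3\ge m(m-1)\mu ,
$$
and (\ref{large}) follows.

For $z\in\G_2(x)$ the vector $(1+g_2/g_3)\chi_\sC+\chi_\sA$ differs from
$\phi_z/g_3$ by a multiple of $\one$, and $N\phi_z=r\phi_z$. So Lemma
\ref{geom} applies, and gives $m=2$ and $c_2=\mu+2$. Thus $g_1=g_2$, and
$\sC$ contains two nonadjacent vertices $y,y'$. We compute
$$
\|\bar y+\bar y'-\bar x-\bar z\|^2=4(g_1-g_2)=0 .
$$
Pairing with a third vertex as in Lemma \ref{defect}, we get
$u_{j-1}-2u_j+u_{j+1}=0$ for $1\le j\le d-1$. So $u_j=1-jg_1$, and $E$ is
$Q$-polynomial by Theorem \ref{crit}.

The cosines are decreasing, so they change sign exactly once, and $\theta$ is
the second largest eigenvalue \cite[Corollary 4.1.2]{BCN}. The cosine
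recurrence at $i=1$ reads $(\theta+1)g_1=b_1g_2$, so $\theta=b_1-1$. By
Theorem \ref{known}(i), $\G$ is a halved cube or a Johnson graph $J(v,d)$.
The local graph of $J(v,d)$ is a $d\times(v-d)$ grid, which is strongly
regular only for $v=2d$. So (i) or (ii) holds.

\medskip\noindent
{\it Case $g_2<0$.} Here $\eta=-m$, and (\ref{ratio}) becomes
$$
u_i=-\xi_iu_{i-1},\qquad \xi_i=\frac{m+\kappa_i}{a+m-\kappa_i}>0 .
$$
By Lemma \ref{kappa} the $\xi_i$ are nondecreasing and $\xi_4\xi_5\le1$. Hence
$\xi_i\le1$ for $i\le4$. We have $u_2^2<1$ and $g_3>0$, so $\delta_2\le0$ by
Lemma \ref{defect}. In terms of the $\xi_i$ this says
\begin{equation} \label{xi}
\xi_3-\xi_2\ \ge\ \frac1{\xi_1}-\frac1{\xi_2}
=\frac{(a+2m)\mu}{m(m+\mu)},
\end{equation}
with equality if and only if $\delta_2=0$. If $\mu\ge1$, then by (\ref{srg})
and $\lambda\ge0$,
$$
(a+2m)\mu/m\ge(r+2)\mu\ge r+2\mu\ge m+\mu .
$$
Then (\ref{xi}) gives $\xi_3>1$, a contradiction. So $\mu=0$ and $m=1$. Put
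$s=a+1$. Each local graph is a disjoint union of $k/s$ cliques of size $s$,
and
$$
\xi_1=\xi_2=1/s,\qquad p=1-u_2+\eta g_2=1+1/s,\qquad \theta'=k/s^2-p<k/s .
$$

We claim that $\kappa_3=0$. Suppose not, and let
$\partial(x,z)=i\in\{2,4\}$. A vertex of $\sB$ has $\kappa_{i+1}>0$ neighbours
in $\sA$, and a vertex of $\sC$ has $a-\kappa_i\ge a/2$ neighbours in $\sA$.
So $\sA$ meets every component of $\Delta(x)$, and $a_i\ge k/s>\theta'$. Our
bounds on the $\xi_i$ give
$$
\omega_1>\omega_2\ge\omega_3\ge\max\{\omega_4,\omega_5\}.
$$
If $\omega_3\ge0$, then the left side of (\ref{omega}) is positive for $i=2$.
If $\omega_3<0$, then it is negative for $i=4$. This proves the claim.

Now $\xi_1=\xi_2=\xi_3$, so equality holds in (\ref{xi}) and $\delta_2=0$. By
Lemma \ref{defect}, $E$ is TTR with $\beta=-s-1/s$, and $u_i=(-s)^{-i}$ for
all $i$. So $E$ is $Q$-polynomial by Theorem \ref{crit}. For
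$\partial(x,z)=i\ge1$, the values of $\phi_z$ on $\sC,\sA,\sB$ are
$-(s-1)pu_i$, $pu_i$, $0$. By (\ref{frame}) the entries of $\phi_z$ have sum
$0$, and their squares have sum $p(1-u_i^2)$. These two equations give
$a_i=(s-1)c_i$ and $c_i=(s^{2i}-1)/(s^2-1)$. By Theorem \ref{known}(ii) we
obtain (iii).
\end{proof}

We turn to $1$-homogeneous graphs. The two equations in the next lemma are a
form of the relations found by Juri\v{s}i\'c and Koolen
\cite[Theorem 2.7]{JK1}.

\begin{lemma} \label{homadm}
Assume that $\G$ is $1$-homogeneous. Then $\G$ is admissible, and there are
integers $\alpha_1,\dots,\alpha_d\ge 0$ such that each vertex of $\sA$ has
$\alpha_i$ neighbours in $\sC$ whenever $\partial(x,z)=i$. For
$1\le i\le d-1$,
\begin{align}
\alpha_i\kappa_{i+1}&=\mu c_i, \label{h1}\\
\alpha_i(a-\kappa_i-\kappa_{i+1})&=(r-\kappa_i)(m+\kappa_i). \label{h2}
\end{align}
If $\mu>0$, then for $2\le i\le d-1$,
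\begin{equation} \label{h3}
\alpha_i\kappa_{i+1}\ge\kappa_i(\kappa_i-\kappa_{i-1}+1).
\end{equation}
\end{lemma}

\begin{proof}
Let $x,y$ be adjacent. The characteristic vectors of the sets
$\G_i(x)\cap\G_j(y)$ span a space invariant under $A_1$, and the action does
not depend on $x,y$. Each $A_h$ is a polynomial in $A_1$. Applying $A_h$ to
the characteristic vector of $\G(x)\cap\G(y)$, we see that
$|\G(x)\cap\G(y)\cap\G_h(z)|$ depends only on $h$, $\partial(x,z)$ and
$\partial(y,z)$. So the partition $\{\sC,\sA,\sB\}$ of $\Delta(x)$ is
equitable, with parameters that depend only on $i=\partial(x,z)$. This
provides $\kappa_i$ and $\alpha_i$, where we take $\alpha_i=0$ if $a_i=0$. For
$i=1$ it says that the local graphs are strongly regular with common
parameters.

Put $\psi=(N+mI)\chi_\sC=(m+\kappa_i)\chi_\sC+\alpha_i\chi_\sA$. By
(\ref{srg}),
\begin{equation} \label{psi}
(N-rI)\psi=\mu c_i\one .
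\end{equation}
At a vertex of $\sB$ this is (\ref{h1}). At a vertex of $\sC$ it is
$(\kappa_i-r)(m+\kappa_i)+(a-\kappa_i)\alpha_i=\mu c_i$, which gives
(\ref{h2}).

Let $z\in\G_{i-1}(x)$ and $z'\in\G_i(x)$ be adjacent, and put
$\sC'=\sC(x,z')$. Counting the edges between $\sC$ and $\sC'\setminus\sC$ we
get
$$
c_{i-1}(\kappa_i-\kappa_{i-1})\le\alpha_{i-1}(c_i-c_{i-1}).
$$
If $\mu>0$, then $\alpha_{i-1}\ge1$ by (\ref{h1}). Multiply by
$\mu/\alpha_{i-1}$ and use (\ref{h1}) to get
$\alpha_i\kappa_{i+1}\ge\kappa_i(\kappa_i-\kappa_{i-1}+\alpha_{i-1})$. This
implies (\ref{h3}).
\end{proof}

In the next three lemmas we use the integers
$$
e_i=m\alpha_i-m-\kappa_i .
$$
They measure the failure of the recurrence $\kappa_{i+1}=(m-1)\kappa_i+\mu$,
whose solutions are three-term recurrent with $\beta=(m-1)+(m-1)^{-1}$.
Indeed, by (\ref{srg}) and (\ref{h2}),
\begin{equation} \label{err}
e_i\,(a-\kappa_i-\kappa_{i+1})
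=(m+\kappa_i)\bigl(\kappa_{i+1}-(m-1)\kappa_i-\mu\bigr).
\end{equation}

\begin{lemma} \label{growth}
Assume that $\G$ is $1$-homogeneous with $d\ge8$ and $\mu>0$. Then
\begin{equation} \label{three}
r>\mu,\qquad (m-1)\alpha_2<m+\mu,\qquad re_2=\mu(c_2-\mu-m).
\end{equation}
Moreover, for $i\in\{2,3\}$,
$$
\kappa_{i+1}\ge
\begin{cases}
(m-1)\kappa_i+\mu & \text{if } e_i\ge0,\\[1mm]
\dfrac{m\kappa_i(\kappa_i-\kappa_{i-1}+1)}{\kappa_i+m-1} & \text{if } e_i<0 .
\end{cases}
$$
\end{lemma}

\begin{proof}
By Lemma \ref{kappa} we have $a-\kappa_i-\kappa_{i+1}\ge a-2r>0$ for $i\le3$.
For $i=2$, equation (\ref{h2}) reads
$$
\alpha_2(rm-\kappa_3)=(r-\mu)(m+\mu).
$$
The left side is positive, so $r>\mu$. It is at least $\alpha_2(m-1)r$, which
gives the second assertion. Substituting $\alpha_2\kappa_3=\mu c_2$ gives the
third. If $e_i\ge0$, the bound on $\kappa_{i+1}$ comes from (\ref{err}). If
$e_i<0$, then $m\alpha_i\le\kappa_i+m-1$, and the bound comes from
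(\ref{h3}).
\end{proof}

\begin{lemma} \label{alpha}
Assume that $\G$ is $1$-homogeneous with $d\ge8$ and $\mu>0$. Then
$\alpha_2\ge2$.
\end{lemma}

\begin{proof}
Suppose $\alpha_2=1$, and put $h=m-r=\mu-\lambda$. Then $e_2=-\mu$, so
$c_2=\mu+h$ by (\ref{three}), and $\kappa_3=\mu(\mu+h)$ by (\ref{h1}). We have
$c_2>\kappa_2=\mu$, so $h\ge2$ by Theorem \ref{known}(iii). Since $m\ge2$ and
$\kappa_4\le r$,
$$
(r-\kappa_3)(m+\kappa_3)=rm-\kappa_3(h+\kappa_3)\le rm-2\kappa_3
<2(a-\kappa_3-\kappa_4).
$$
So $\alpha_3=1$ by (\ref{h2}).

Let $\partial(x,z)=3$. No vertex of $\Delta(x)$ outside $\sC$ has two
neighbours in $\sC$. Therefore $\sC$ induces a strongly regular graph with
valency $\kappa_3$ and the same $\lambda,\mu$ as $\Delta(x)$. As
$\kappa_3\ge3\mu$, its valency is neither $\lambda+1$ nor $2\mu$. So it is not
complete, and $h^2+4(\kappa_3-\mu)$ is a perfect square. But
$$
h^2+4(\kappa_3-\mu)=(2\mu+h)^2-4\mu=(2\mu+h-1)^2+2h-1
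$$
lies strictly between two consecutive squares.
\end{proof}

\begin{lemma} \label{homlarge}
Assume that $\G$ is $1$-homogeneous with $d\ge8$ and $\mu>0$. Then
(\ref{large}) holds.
\end{lemma}

\begin{proof}
For $m=2$ the assertion is $r>\mu$, which is in (\ref{three}). Let $m\ge3$. By
Lemma \ref{alpha} and (\ref{three}) we have $\mu\ge m-1\ge2$. So Lemma
\ref{growth} with $i=3$ gives
\begin{equation} \label{k4}
r\ge\kappa_4\ge\min\Bigl\{(m-1)\kappa_3,\
\frac{m\kappa_3(\kappa_3-\mu)}{\kappa_3+\mu}\Bigr\}.
\end{equation}
Both terms on the right increase with $\kappa_3$ in the range
$\kappa_3\ge\mu$.

Suppose $e_2<0$. Then (\ref{three}) and $c_2>\mu$ give $r\le(m-1)\mu$. Also
$2m\le m\alpha_2\le m+\mu-1$, so $\mu\ge m+1$. By Lemma \ref{growth},
$$
\kappa_3\ge m\mu\,\frac{\mu+1}{\mu+m-1}\ge m\mu\,\frac{m+2}{2m}
\ge\frac52\,\mu .
$$
Now (\ref{k4}) gives
$r\ge\min\{\frac52(m-1)\mu,\frac{15}{14}m\mu\}>(m-1)\mu$, a contradiction.

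So $e_2\ge0$, and $\kappa_3\ge m\mu$ by Lemma \ref{growth}. By (\ref{k4}), and
since $m\ge3$ and $\mu\ge2$,
\[
r\ge\frac{m}{m+1}\,m(m-1)\mu\ge\frac34\,m(m-1)\mu\ge\frac12\,m(m-1)(\mu+1).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The case $\mu=0$ is \cite[Theorem 2.3]{JK1}, and the argument is short. If
$\kappa_i=0$, then a vertex of $\sC$ has $a$ neighbours in $\sA$, so
$\alpha_i>0$. If also $i<d$, then $\kappa_{i+1}=0$ by (\ref{h1}). Hence
$\kappa_i=0$ and $\alpha_i>0$ for $1\le i\le d$. As $\sC$ is a coclique in a
disjoint union of cliques, $\alpha_i=1$ and $a_i=ac_i$. So (i) holds.

Assume $\mu>0$. By (\ref{three}) the number $\rho=(m+\mu)/\alpha_2$ exceeds
$1$. In view of Lemma \ref{homlarge} and (\ref{psi}), Lemma \ref{geom}
applies. It gives $m=2$ and $c_2=\mu+2$. Since $r>\mu$ we have
$\lambda=\mu+r-2>0$. By Theorem \ref{known}(iv), $\G$ is one of the graphs
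(ii)--(v), or the folded halved $(4d+2)$-cube.

In the last graph, let $x$ be represented by the empty set and $z$ by a set
$S$ of $2d$ coordinates. Then $\G(x)$ consists of the pairs of coordinates,
$\sC$ consists of the pairs inside $S$, and all other pairs lie in $\sA$. A
pair that meets $S$ once has neighbours in $\sC$, and a pair disjoint from $S$
has none. By Lemma \ref{homadm} this graph is not $1$-homogeneous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tight}]
A tight graph is $1$-homogeneous with $a_1>0$ and $a_d=0$. Among the graphs of
Theorem \ref{main2}, only $J(2d,d)$ and the halved $2d$-cube have $a_d=0$.
Both are tight \cite[Section 13]{JKT}.
\end{proof}

\section{Remarks} \label{remarks}

We close with one consequence and some comments on the hypothesis $d\ge8$.

\begin{note}
Bannai and Ito conjectured that primitive distance-regular graphs of large
diameter are $Q$-polynomial \cite[p.~312]{BI}. A regular near $2d$-gon with
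$a_1>0$, $c_2\ge3$ and $d\ge4$ is a dual polar graph
\cite[Theorem 9.11]{DKT}. The dual polar graphs and the graphs (ii)--(v) of
Theorem \ref{main2} are $Q$-polynomial. So every $1$-homogeneous graph with
$a_1>0$, $c_2\ge3$ and $d\ge8$ is a known $Q$-polynomial graph. We have
nothing to add about regular near polygons with $c_2\le2$.
\end{note}

\begin{note}
Some bound on the diameter is necessary. The Gosset graph has $d=3$ and a
light tail. The Patterson graph has $d=4$ and is tight and primitive
\cite[Section 13]{JKT}. So in Theorem \ref{main2} and Corollary \ref{tight}
the number $8$ cannot be replaced by $4$.
\end{note}

\begin{note}
The full strength of $d\ge8$ is used only through Lemma \ref{kappa}(iii). For
$d\in\{6,7\}$ the same argument gives only $\kappa_3\le r$, and a bound of the
form $\kappa_3\ge m\mu$ is then too weak to yield (\ref{large}). We leave open
the light tail conjecture for $3\le d\le7$, and the question whether Theorem
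\ref{main2} holds for $5\le d\le7$.
\end{note}

\end{document}
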